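\documentclass[11pt,oneside]{amsart}
\usepackage{amsthm,amssymb,a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlemma}[thm]{Main Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\rp}{\trianglelefteq_{\mathrm{rp}}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\row}{\mathbf{p}}
\newcommand{\col}{\mathbf{q}}
\newcommand{\set}[2]{\left\{#1\,\middle|\,#2\right\}}
\newcommand{\sequence}[2]{\left\langle #1\,\middle|\,#2\right\rangle}

\begin{document}

\title{Maximality in Keisler's order for reduced powers}
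\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theory $T$ together with a set of formulas $\Delta$ is maximal in Keisler's
order for reduced powers if the only regular filters whose reduced powers are
saturated for $\Delta$-types are the good ones. We prove in ZFC that this
happens if and only if $(T,\Delta)$ has $\SOP_3$, as conjectured by Shelah.
Moreover, on every cardinal $\lambda>2^{\aleph_1}$ there is a single regular
filter which saturates exactly those countable pairs that do not have $\SOP_3$.
\end{abstract}

\maketitle

\section{Introduction}

A filter $D$ on $\lambda$ saturates a pair $(T,\Delta)$, where $T$ is a first
order theory and $\Delta$ is a set of formulas, if for every $M\models T$ the
reduced power $M^\lambda/D$ realizes every $\Delta$-type of size at most
$\lambda$. A good regular filter saturates every pair (see Fact
\ref{fact:good}), and a pair is maximal if no other regular filter saturates
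it. Comparing pairs by the regular filters which saturate them gives the order
$\rp$, introduced by Shelah \cite{Sh21}. It is the counterpart for reduced
powers of Keisler's order \cite{Kei67}, in which only ultrafilters are used.

Shelah proved in \cite{Sh21} that every pair with $\SOP_3$ is maximal, and in
the introduction to that paper he conjectured the converse. He also asked
whether the theory $T_{\mathrm{feq}}$ of parametrized equivalence relations is
maximal, and whether simple theories can be shown to be non-maximal without
large cardinals.

For ultrafilters, Malliaris and Shelah \cite{MS16a} proved that $\SOP_2$ implies
maximality and conjectured the converse. For complete theories $\SOP_2$ and
$\SOP_3$ are now known to be equivalent, by Chernikov \cite{Che26}.
Non-maximality for ultrafilters, and hence for filters, was proved for low
theories in ZFC \cite{Ulr17} and for simple theories from a supercompact
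cardinal \cite{MS16b}. In the interpretability order, maximality is equivalent
to $\SOP_2$ under instances of GCH \cite{DS04,SU08,MS17}, but that proof produces
models and not filters.

Here we prove Shelah's conjecture, with no set-theoretic assumptions: a pair is
$\rp$-maximal if and only if it has $\SOP_3$. See Theorem \ref{thm:main} and
Corollary \ref{cor:conjecture}. This answers the two questions above as well
(Corollary \ref{cor:theories}). Our construction does not give an ultrafilter,
and we make no claim about the conjecture of Malliaris and Shelah for
ultrapowers.

The proof shares some features with the construction of exactly saturated models
of simple theories by Kaplan, Shelah and Simon \cite[Section 3]{KSS17}. They
spread the type to be omitted over blocks of different regular lengths, and
require that each small part of the model find an end segment of a block
indiscernible. To realize a new type without losing this property, they pass to
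a homogeneous copy of the end segment by Ramsey's theorem and amalgamate by the
independence theorem. We use two blocks, and keep their end segments free over
small parts of the filter (Main Lemma \ref{lem:main}). The independence theorem
is replaced by Lemma \ref{lem:amalgamation}, which needs only the failure of
$\SOP_3$.

\section{Definitions and first results}

All filters are proper. A filter $D$ on $\lambda$ is \emph{regular} if there are
finite sets $W_t\subseteq\lambda$ for $t<\lambda$ such that
$\set{t}{k\in W_t}\in D$ for every $k<\lambda$. ``Almost everywhere'' means on a
set in $D$.

\begin{defn}
A \emph{pair} $(T,\Delta)$ consists of a first order theory $T$, not necessarily
complete, and a set $\Delta$ of partitioned formulas $\varphi(x,y)$, where $x,y$
are finite tuples. It is \emph{countable} if $\Delta$ is.

A filter $D$ on $\lambda$ \emph{saturates} $(T,\Delta)$ if the following holds.
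Suppose that $M\models T$, that $\varphi_k(x,y_k)\in\Delta$ and
$a_k:\lambda\to M^{y_k}$ for $k<\lambda$, and that for every finite
$s\subseteq\lambda$ the set
\begin{equation}\label{eq:As}
A_s=\Big\{t<\lambda\,\Big|\,M\models\exists x\bigwedge_{k\in s}\varphi_k(x,a_k(t))\Big\}
\end{equation}
is in $D$. Then there is $c:\lambda\to M^x$ such that for each $k<\lambda$,
$M\models\varphi_k(c(t),a_k(t))$ almost everywhere.
\end{defn}

When $\Delta$ consists of atomic formulas, this says that $M^\lambda/D$ is
$\lambda^+$-saturated for types made of instances of $\Delta$. One can always
reduce to this case by naming the members of $\Delta$ by new predicates.

\begin{defn}
Write $(T_1,\Delta_1)\rp(T_2,\Delta_2)$ if for every infinite $\lambda$, every
regular filter on $\lambda$ which saturates $(T_2,\Delta_2)$ also saturates
$(T_1,\Delta_1)$. A pair is \emph{maximal} if it is above every pair.
\end{defn}

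Closing $\Delta$ under finite conjunctions does not change which filters saturate
the pair, so we allow conjunctions in the next definition.

\begin{defn}\label{def:SOP3}
The pair $(T,\Delta)$ \emph{has $\SOP_3$} if there are finite conjunctions
$\varphi(x,y)$, $\psi(x,z)$ of members of $\Delta$ (with parameter variables
renamed at will), a model $M\models T$, and tuples $a_n,b_n$ from $M$ for
$n<\omega$, such that:
\begin{enumerate}
\item For every $k<\omega$, the set
$\set{\varphi(x,a_n)}{n\le k}\cup\set{\psi(x,b_n)}{n\ge k}$ is finitely
satisfiable in $M$.
\item If $m<n$ then $\varphi(x,a_n)\wedge\psi(x,b_m)$ is not satisfiable in $M$.
\end{enumerate}
\end{defn}

One should think of $\varphi(x,a_n)$ as $x\ge n$ and of $\psi(x,b_m)$ as
$x\le m$. When $T$ is complete and $\Delta$ is the set of all formulas, this is
equivalent to the usual $\SOP_3$, by \cite[Claim 2.19]{Sh96}.

\subsection{Good filters}

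A filter $D$ on $\lambda$ is \emph{good} if for every
$f:[\lambda]^{<\omega}\to D$ which is monotone (i.e., $s\subseteq s'$ implies
$f(s')\subseteq f(s)$) there are $X_k\in D$ for $k<\lambda$ such that
$\bigcap_{k\in s}X_k\subseteq f(s)$ for all finite $s\neq\emptyset$. The following
goes back to Keisler.

\begin{fact}\label{fact:good}
A good regular filter saturates every pair.
\end{fact}

\begin{proof}
Apply goodness to $f(s)=A_s$ from \eqref{eq:As}. Let $c(t)$ satisfy
$\varphi_k(x,a_k(t))$ for the finitely many $k\in W_t$ with $t\in X_k$.
\end{proof}

\subsection{Pairs with $\SOP_3$}

The next theorem is Shelah's \cite{Sh21}, and adapts his argument for ultrapowers
of linear orders \cite[VI, \S2]{Sh90}. We give a proof so that both directions
are checked with the same definitions.

\begin{thm}\label{thm:shelah}
If a regular filter $D$ on $\lambda$ saturates a pair with $\SOP_3$, then $D$ is
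good.
\end{thm}

\begin{proof}
First we show the following.

($\star$) Suppose that $\mathcal L,\mathcal R$ are nonempty sets of at most
$\lambda$ functions from $\lambda$ to $\omega$, and that $\ell\le r$ almost
everywhere for all $\ell\in\mathcal L$, $r\in\mathcal R$. Then there is $h$ such
that $\ell\le h\le r$ almost everywhere for all such $\ell,r$.

Indeed, by Definition \ref{def:SOP3} (1), any finitely many of the formulas
$\varphi(x,a_{\ell(t)})$, $\psi(x,b_{r(t)})$ are jointly satisfiable almost
everywhere. Let $c$ be given by saturation, and let $h(t)$ be the least $m$ with
$M\models\psi(c(t),b_m)$, or $0$ if there is none. By Definition \ref{def:SOP3}
(2), $h$ is as required.

Now let $f$ be monotone, and let the sets $W_t$ witness regularity. For
$\alpha\le\lambda$ and $t<\lambda$ we construct a sequence $\eta_\alpha(t)$ of
distinct elements of $W_t$, so that each of the following holds almost
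everywhere:
\begin{enumerate}
\item For $\beta<\alpha$: $\eta_\beta(t)$ is an initial segment of
$\eta_\alpha(t)$, and $\beta\in\ran\eta_\alpha(t)$.
\item For finite $s\subseteq\lambda$: $t\in f(\ran\eta_\alpha(t)\cup s)$.
\end{enumerate}
Let $\eta_0(t)$ be empty. To get $\eta_{\alpha+1}(t)$, append $\alpha$ if
$\alpha\in W_t\setminus\ran\eta_\alpha(t)$, and otherwise change nothing.

Suppose that $\alpha$ is a limit. For each $t$, number the enumerations of $W_t$
in lexicographic order. Those which extend $\eta_\beta(t)$ form an interval, and
for any two ordinals $\beta<\alpha$ these intervals meet almost everywhere. By
($\star$) there are enumerations $\pi(t)$ of $W_t$ such that for each
$\beta<\alpha$, $\pi(t)$ extends $\eta_\beta(t)$ almost everywhere. Let $r_s(t)$
be the largest $n\le|W_t|$ with $t\in f(\ran(\pi(t)\restriction n)\cup s)$, or
$0$ if there is none. Then $|\eta_\beta(t)|\le r_s(t)$ almost everywhere. Apply
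($\star$) again to get $h$, and let $\eta_\alpha(t)=\pi(t)\restriction h(t)$.

Finally, the sets
$X_k=\set{t}{k\in\ran\eta_\lambda(t)\text{ and }t\in f(\ran\eta_\lambda(t))}$ are
as in the definition of goodness.
\end{proof}

\section{Pairs without $\SOP_3$}

\subsection{Preliminaries}

Fix an infinite cardinal $\lambda$.

\begin{fact}\cite{EK65}
There are functions $g_\alpha:\lambda\to[\lambda]^{<\omega}$ for
$\alpha<2^\lambda$ such that for every finite partial function $p$ from
$2^\lambda$ to $[\lambda]^{<\omega}$, the set
\[
[p]=\set{t<\lambda}{g_\alpha(t)=p(\alpha)\text{ for all }\alpha\in\operatorname{dom}p}
\]
is not empty.
\end{fact}

We call such a $p$ a \emph{condition}. Let $J$ be an ideal on $\lambda$ which is
maximal among those containing no set of the form $[p]$. Write
$X\subseteq_JY$ for $X\setminus Y\in J$. By maximality,
\begin{equation}\label{eq:dense}
X\notin J\quad\text{if and only if}\quad[p]\subseteq_JX\text{ for some condition }p.
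\end{equation}

\begin{defn}
A set $S\subseteq2^\lambda$ \emph{supports} $X\subseteq\lambda$ if
$[p]\subseteq_JX$ implies $[p\restriction S]\subseteq_JX$ for every condition $p$.
\end{defn}

If $S$ supports $X$ then so does any larger set, and the sets supported by $S$
are closed under finite intersections. The following is standard, see
\cite[VI, \S3]{Sh90}.

\begin{lem}\label{lem:support}
Every $X\subseteq\lambda$ has a support of size at most $\lambda$.
\end{lem}

\begin{proof}
Say that $q$ decides $X$ if $[q]\subseteq_JX$ or
$[q]\subseteq_J\lambda\setminus X$. Let $\mathcal A$ be a maximal family of
pairwise incompatible conditions which decide $X$. By the $\Delta$-system lemma,
$|\mathcal A|\le\lambda$. Let $S$ be the union of the domains of its members.

Suppose that $[p]\subseteq_JX$ but $[p\restriction S]\setminus X\notin J$. By
\eqref{eq:dense} there is $q$ with $[q]\subseteq_J[p\restriction S]\setminus X$.
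It is compatible with $p\restriction S$, so we may assume that
$q\supseteq p\restriction S$. Some $q'\in\mathcal A$ is compatible with $q$, and
then $[q']\subseteq_J\lambda\setminus X$. As the domain of $q'$ is contained in
$S$, it is also compatible with $p$. Hence $[p\cup q']\in J$, a contradiction.
\end{proof}

\subsection{Results}

\begin{thm}\label{thm:main}
Suppose that $\theta$ is regular and uncountable and that $\lambda>2^\theta$.
Then there is a regular filter $D$ on $\lambda$ which is not good, and which
saturates every pair $(T,\Delta)$ without $\SOP_3$ such that $|\Delta|<\theta$.
\end{thm}

By Theorem \ref{thm:shelah}, this filter saturates no pair with $\SOP_3$. So for
$\theta=\aleph_1$ it saturates a countable pair exactly when that pair does not
have $\SOP_3$.

\begin{cor}\label{cor:conjecture}
A pair is $\rp$-maximal if and only if it has $\SOP_3$.
\end{cor}

\begin{proof}
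A pair with $\SOP_3$ is maximal by Theorem \ref{thm:shelah} and Fact
\ref{fact:good}. If $(T,\Delta)$ does not have $\SOP_3$, apply Theorem
\ref{thm:main} with $\theta>|\Delta|$. The resulting filter saturates
$(T,\Delta)$, but not the theory of linear orders with the formulas $x\ge y$ and
$x\le y$.
\end{proof}

Identify a complete theory $T$ with the pair in which $\Delta$ is the set of all
formulas. Simple theories do not have $\SOP_3$ \cite{Sh96}, and neither does the
model completion of $T_{\mathrm{feq}}$, which does not even have $\SOP_1$
\cite{CR16}. Together with \cite{Che26} this gives the following.

\begin{cor}\label{cor:theories}
A complete theory is $\rp$-maximal if and only if it has $\SOP_2$. Neither a
simple theory nor the model completion of $T_{\mathrm{feq}}$ is $\rp$-maximal.
\end{cor}

\begin{example}
For pairs, $\SOP_3$ cannot be replaced by $\SOP_2$. Let $T$ be the theory of
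trees and let $\Delta=\{x\ge y\}$, the basic example of a formula with $\SOP_2$.
A satisfiable conjunction of instances is equivalent to one instance, so $\SOP_3$
would give nodes such that each of $a_2,a_1,b_1,b_0$ is comparable with the next,
while $a_1,b_0$ are incomparable and so are $a_2,b_1$. This is impossible both
when $a_1\le b_1$ and when $b_1\le a_1$. So this pair is not maximal. By
\cite{MS16a}, a regular \emph{ultrafilter} which saturates it is good.
\end{example}

\subsubsection*{An amalgamation lemma}

The following lemma is our only use of the failure of $\SOP_3$. As in Shelah's
proof that an unstable theory has the independence property or the strict order
property, we move from one ordering of the parameters to another by transposing
neighbors. Compare also the characterization of $\SOP_3$ by a failure of symmetry
in \cite{MS17}.

\begin{lem}\label{lem:amalgamation}
Suppose that $(T,\Delta)$ does not have $\SOP_3$. Let $\ell_1<\dots<\ell_a$ and
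$r_1>\dots>r_b$ be distinct reals, let $\ell_0=-\infty$ and $r_0=\infty$, and let
$O=\set{(i,j)}{\ell_i<r_j}$. For $(i,j)\in O$ let $\Phi_{ij}(x,y_{ij})$ be a
finite, possibly empty, conjunction of members of $\Delta$. Then the following
holds for every large enough finite linear order $R$.

Let $M\models T$. Suppose that we are given $c_{\xi\zeta}\in M^{y_{ij}}$ for every
$(i,j)\in O$, every increasing $\xi\in R^i$ and every decreasing $\zeta\in R^j$.
Write $\Phi_{\xi\zeta}$ for $\Phi_{ij}(x,c_{\xi\zeta})$. Assume that:
\begin{itemize}
\item For every initial segment $R'$ of $R$, the formulas $\Phi_{\xi\zeta}$ with
$\xi$ from $R'$ and $\zeta$ from $R\setminus R'$ are jointly satisfiable in $M$.
\end{itemize}
Then there are $\xi\in R^a$ and $\zeta\in R^b$ such that $\xi^\frown\zeta$ has the
same order type as $(\ell_1,\dots,\ell_a,r_1,\dots,r_b)$ and
$\set{\Phi_{\xi\restriction i,\zeta\restriction j}}{(i,j)\in O}$ is satisfiable in
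$M$.
\end{lem}

\begin{proof}
Suppose that there are counterexamples with $R$ arbitrarily large. By Ramsey's
theorem and compactness there are $M\models T$ and a family $c_{\xi\zeta}$,
indexed as above with $R=\mathbb Q$, such that:
\begin{enumerate}
\item A finite set of formulas $\Phi_{\xi\zeta}$ is satisfiable whenever all the
entries of its $\xi$'s are below all the entries of its $\zeta$'s.
\item There are no $\xi,\zeta$ as in the conclusion.
\item Whether a finite set of formulas $\Phi_{\xi\zeta}$ is satisfiable depends
only on the joint order type of its indices.
\end{enumerate}

A \emph{shuffle} is a linear ordering of symbols
$\mathsf U_1,\dots,\mathsf U_a,\mathsf V_1,\dots,\mathsf V_b$ in which the
$\mathsf U_i$ increase and the $\mathsf V_j$ decrease. Given nonempty finite sets
$U_1,\dots,U_a,V_1,\dots,V_b\subseteq\mathbb Q$ which lie one after another in the
order given by a shuffle, let
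\[
\Sigma(\bar U,\bar V)=\set{\Phi_{\xi\zeta}}{(i,j)\in O,\ \xi\in U_1\times\dots\times U_i,\ \zeta\in V_1\times\dots\times V_j}.
\]
Call the shuffle \emph{consistent} if all these sets $\Sigma(\bar U,\bar V)$ are
satisfiable.

By (1), the shuffle in which all the $\mathsf U_i$ come first is consistent. By
(2), the shuffle given by the order of the $\ell_i$ and $r_j$ is not. One passes
from the former to the latter by steps, each of which exchanges two neighbors
$\mathsf U_i<\mathsf V_j$ with $(i,j)\notin O$. Fix a step which turns a
consistent shuffle into an inconsistent one. Fix $\bar U,\bar V$ witnessing the
inconsistency, so that $V_j<U_i$ are neighbors.

Keep all the sets other than $U_i,V_j$ fixed. Let $\Sigma_0(U_i)$ consist of the
members of $\Sigma(\bar U,\bar V)$ with $|\xi|\ge i$, and let $\Sigma_1(V_j)$
consist of those with $|\xi|<i$. The second set does not involve $U_i$. The first
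does not involve $V_j$, since $O$ is closed downwards and $(i,j)\notin O$.

In the interval between the fixed sets which contains $V_j\cup U_i$, choose
\[
U^0<V^0<U^1<V^1<\cdots
\]
with $|U^n|=|U_i|$ and $|V^n|=|V_j|$. Write $\bigwedge\Sigma_0(U^n)$ as
$\varphi(x,a_n)$ and $\bigwedge\Sigma_1(V^n)$ as $\psi(x,b_n)$, where
$\varphi,\psi$ do not depend on $n$. If $m<n$ then $V^m<U^n$, so
$\varphi(x,a_n)\wedge\psi(x,b_m)$ is not satisfiable, by (3). For $k\le l$, the
set $\Sigma_0(U^0\cup\dots\cup U^k)\cup\Sigma_1(V^k\cup\dots\cup V^l)$ is
satisfiable, because the shuffle before the exchange is consistent. Thus
$(T,\Delta)$ has $\SOP_3$, a contradiction.
\end{proof}

\subsubsection*{The filter}

From now on fix $\theta$ and $\lambda$ as in Theorem \ref{thm:main}, and let
$\kappa=(2^\theta)^+\le\lambda$. The two blocks mentioned in the introduction are
$\theta$ and $\kappa$. Choose distinct ordinals $\alpha(u,v)<2^\lambda$ for
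$(u,v)\in\theta\times\kappa$, and let
\[
E_{u,v}=\set{t<\lambda}{g_{\alpha(u,v)}(t)=\emptyset}.
\]
These sets will belong to $D$ and will witness that it is not good. They are
independent modulo $J$: if we intersect finitely many of them with the complements
of finitely many others, the result contains some $[p]$.

\begin{defn}
A \emph{task} is a family $\sequence{A_s}{s\in[\lambda]^{<\omega}}$ together with
a bounded function $d:\lambda\to\theta$, which arise as follows. There are a pair
$(T,\Delta)$ without $\SOP_3$, a model $M\models T$, formulas
$\varphi_k\in\Delta$ and functions $a_k$, such that $A_s$ is given by
\eqref{eq:As}, and $d(k)=d(k')$ if and only if $\varphi_k=\varphi_{k'}$.
\end{defn}

There are at most $2^\lambda$ tasks. List them in order type $2^\lambda$ so that
each appears cofinally often. By recursion on $\beta<2^\lambda$ we choose a task
$(\langle A^\beta_s\rangle_s,d_\beta)$, an ordinal $\alpha_\beta<2^\lambda$ and
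sets $X_{\beta,k}$ for $k<\lambda$. Let $D_\beta$ consist of the supersets of
finite intersections of sets $E_{u,v}$ and $X_{\beta',k}$ with $\beta'<\beta$.
\begin{enumerate}
\item If all the sets of the $\beta$th task on the list are in $D_\beta$, choose
that task. Otherwise choose the task coming from the formula $x=x$, all of whose
sets equal $\lambda$. In both cases $A^\beta_s\in D_\beta$ for all $s$.
\item By Lemma \ref{lem:support} there is a set $S_\beta$ of size at most
$\lambda+|\beta|<2^\lambda$ which supports all the sets $E_{u,v}$,
$\lambda\setminus E_{u,v}$, $A^\beta_s$, and $X_{\beta',k}$ for $\beta'<\beta$.
Choose $\alpha_\beta\notin S_\beta$.
\item As in Kunen's construction of good ultrafilters \cite{Kun72}, let
\[
X_{\beta,k}=\set{t<\lambda}{k\in s\text{ and }t\in A^\beta_s,\text{ where }s=g_{\alpha_\beta}(t)}.
\]
\end{enumerate}
Let $D=\bigcup_{\beta<2^\lambda}D_\beta$. We will see below that
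$\emptyset\notin D$.

We need names for the generators of $D$. A \emph{letter} is a triple $(0,u,v)$,
which names $E_{u,v}$ and has \emph{stage} $-1$, or a triple $(1,\beta,k)$, which
names $X_{\beta,k}$ and has stage $\beta$. A \emph{word} is a finite set $w$ of
letters, and $X(w)\subseteq\lambda$ is the intersection of the sets named by its
letters. The stage of $w$ is the largest stage of its letters, or $-1$ if $w$ is
empty. For all $\beta$ and $s$, fix a word $\rho(\beta,s)$ of stage less than
$\beta$ such that
\begin{equation}\label{eq:rho}
X(\rho(\beta,s))\subseteq A^\beta_s.
\end{equation}

\subsubsection*{Frames}

We will cut the set of letters into small parts using elementary submodels of two
sizes. Such configurations are familiar from forcing with side conditions, see
\cite{Nee14}, but we use no forcing.

Let $\chi$ be a large regular cardinal. Let $\HH$ be $(H(\chi),\in)$, expanded by
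a well-ordering and by constants for $\theta,\lambda,J,\rho$ and for the families
of all $E_{u,v}$, $X_{\beta,k}$, $A^\beta_s$ and $d_\beta$. Let $\chi'$ be regular
with $2^{|H(\chi)|}<\chi'$.

A \emph{large model} is some $Q\prec\HH$ of size $2^\theta$ which is closed under
$\theta$-sequences. Every element of $H(\chi)$, in particular every large model,
belongs to a large model. A large model $Q$ contains every subset of $\theta$, so
every member of $Q$ of size at most $2^\theta$ is a subset of $Q$.

A \emph{small model} is a countable $P\prec(H(\chi'),\in)$ with $\HH\in P$. Let
$C_P$ be the intersection of the clubs of $\theta$ which belong to $P$. This is a
club. Its members are closed under every function $\theta^n\to\theta$ in $P$. For
$\delta\in C_P$ let
\[
P[\delta]=\set{f(\gamma)}{f\in P,\ f:\theta\to H(\chi),\ \gamma<\delta}.
\]

\begin{defn}
A \emph{frame} consists of a small model $P$ and the following.
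\begin{itemize}
\item \emph{Rows} $0,\dots,n$: ordinals $\delta_0<\dots<\delta_n$ from $C_P$, and
ordinals $u_i\in[\delta_{i-1},\delta_i)$ for $1\le i\le n$.
\item \emph{Columns} $0,\dots,m$: large models $Q_0\in\dots\in Q_m$, all belonging
to $P$, and ordinals $v_j\in P\cap\kappa\cap(Q_j\setminus Q_{j-1})$ for
$1\le j\le m$.
\item \emph{Positions}: reals $\ell_1\le\dots\le\ell_n$ for the rows and
$r_1\ge\dots\ge r_m$ for the columns. We put $\ell_0=-\infty$ and $r_0=\infty$.
\end{itemize}
The \emph{cells} of the frame are the sets $N_{ij}=P[\delta_i]\cap Q_j$. We call
$(i,j)$, and also its cell, \emph{open} if $\ell_i<r_j$. Finally, let
\[
W=\lambda\setminus\bigcup\set{E_{u_i,v_j}}{(i,j)\text{ is not open}}.
\]
\end{defn}

The open pairs are closed downwards, and include those with $i=0$ or $j=0$.

\begin{lem}\label{lem:cells}
In any frame:
\begin{enumerate}
\item $N_{ij}\cap N_{i'j'}=N_{\min(i,i'),\min(j,j')}$.
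\item $N_{ij}$ is the set of all $f(\gamma)$ where $f\in P\cap Q_j$ is a function
on $\theta$ and $\gamma<\delta_i$.
\item $N_{ij}$ is closed under the functions definable in $\HH$ without
parameters. In particular, a finite set belongs to $N_{ij}$ if and only if its
members do.
\item $N_{ij}\cap\theta=\delta_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds since both $P[\delta_i]$ and $Q_j$ increase with the index.

For (2), suppose that $f\in P$ and $f(\gamma)\in Q_j$. Replace by $\emptyset$ all
values of $f$ which are not in $Q_j$. The new function is in $P$ since $Q_j\in P$,
and it is in $Q_j$ since $Q_j$ is closed under $\theta$-sequences. The other
inclusion holds because $\theta\subseteq Q_j$.

For (3), $\delta_i$ is closed under the G\"odel pairing function. So finitely many
members of $P[\delta_i]$ can be written as values of functions from $P$ at a
single $\gamma<\delta_i$, and we can compose these functions with any function
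definable in $\HH$.

For (4), the identity function gives $\delta_i\subseteq N_{ij}$, and the converse
holds since $\delta_i\in C_P$.
\end{proof}

The Main Lemma says that the letters in the open cells, taken together, put no
constraint on the sets $E_{u_i,v_j}$ for which $(i,j)$ is not open. To see that
$D$ is not good we only need the case $n=m=1$, but the induction requires all
frames.

\begin{mainlemma}\label{lem:main}
For every frame, and every word $w$ each of whose letters belongs to an open cell,
$X(w)\cap W\notin J$.
\end{mainlemma}

\begin{proof}
The proof is by induction on the stage of $w$, for all frames simultaneously.

Suppose that the stage is $-1$. If the letter $(0,u_i,v_j)$ belongs to $N_{i'j'}$,
then $u_i<\delta_{i'}$ and $v_j\in Q_{j'}$, so $i\le i'$ and $j\le j'$. Hence if
this letter is in $w$, then $(i,j)$ is open. The conclusion follows from the
independence of the sets $E_{u,v}$ modulo $J$.

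Now let the stage be $\beta\ge0$, and assume for a contradiction that
$X(w)\cap W\in J$. Let $O$ be the set of open pairs. Replacing $\ell_i$ by
$\ell_i+i\varepsilon$ and $r_j$ by $r_j-j\varepsilon$ for a small $\varepsilon>0$
does not change $O$, so we may assume that all the positions are distinct. Fix
$(T,\Delta)$, $M$, $\varphi_k$ and $a_k$ which give rise to the task chosen at
stage $\beta$.

\medskip
\emph{Step 1: removing the letters of stage $\beta$.}
For $(i,j)\in O$, let $w_{ij}$ be the set of letters in $w\cap N_{ij}$ of stage
less than $\beta$. Let $s_{ij}$ be the increasing list of those $k$ for which
$(1,\beta,k)\in w\cap N_{ij}$. Both belong to $N_{ij}$. When taking unions we
identify a list with its range. Let $s=\bigcup_{O}s_{ij}$. Then
\begin{equation}\label{eq:bad}
A^\beta_s\cap\bigcap_{(i,j)\in O}X(w_{ij})\cap\bigcap_{(i,j)\notin O}(\lambda\setminus E_{u_i,v_j})\in J.
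\end{equation}
Indeed, call this set $V$. It is supported by $S_\beta$. If $V\notin J$, then by
\eqref{eq:dense} there is a condition $p$ with $[p]\subseteq_JV$ and
$\alpha_\beta\notin\operatorname{dom}p$. Every $t\in V$ with
$g_{\alpha_\beta}(t)=s$ lies in $X_{\beta,k}$ for all $k\in s$, and hence in
$X(w)\cap W$. So $[p\cup\{(\alpha_\beta,s)\}]\subseteq_JX(w)\cap W$, contrary to
our assumption.

By Lemma \ref{lem:cells} (1) there is a least pair $(i_0,j_0)$ with
$\beta\in N_{i_0j_0}$. It is open, and $s_{ij}$ is empty unless $i\ge i_0$ and
$j\ge j_0$. Let $\sigma_{ij}=d_\beta\circ s_{ij}$. This list records which members
of $\Delta$ correspond to the entries of $s_{ij}$. Let
$\sigma=\sequence{\sigma_{ij}}{(i,j)\in O}$. The supremum of the range of
$d_\beta$ is in $N_{i_0j_0}\cap\theta=\delta_{i_0}$, so $\sigma\in N_{i_0j_0}$.

\medskip
\emph{Step 2: \eqref{eq:bad} has many copies.}
By Lemma \ref{lem:cells} (2) and pairing, choose ordinals $\gamma_i<\delta_i$ for
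$i\le n$, functions $F_j\in P\cap Q_j$ for $j\le m$, and a function
$G\in P\cap Q_{j_0}$ on $\theta$, such that
\[
F_j(i,\gamma_i)=(w_{ij},s_{ij})\quad\text{for }(i,j)\in O,\qquad G(\gamma_{i_0})=(\beta,\sigma).
\]
We may take each $F_j$ in the set $\mathcal F$ of functions on $(n+1)\times\theta$
whose values are pairs consisting of a word and a finite list from $\lambda$.

A \emph{row tuple} is a sequence
$\row'=(\gamma'_0,u'_1,\gamma'_1,\dots,u'_n,\gamma'_n)$ of ordinals below
$\theta$. A \emph{column tuple} is a sequence
$\col'=(F'_0,v'_1,F'_1,\dots,v'_m,F'_m)$ with $F'_j\in\mathcal F$ and
$v'_j<\kappa$. Given such tuples, write $(w'_{ij},s'_{ij})=F'_j(i,\gamma'_i)$ for
$(i,j)\in O$. Say that $(\row',\col')$ is \emph{bad} if $G(\gamma'_{i_0})$ is a
pair $(\beta',\sigma')$ with $\beta'<2^\lambda$ such that:
\begin{itemize}
\item Each $w'_{ij}$ has stage less than $\beta'$, and
$\sequence{d_{\beta'}\circ s'_{ij}}{(i,j)\in O}=\sigma'$.
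\item \eqref{eq:bad} holds for $\beta'$, $\bigcup_Os'_{ij}$, $w'_{ij}$, $u'_i$ and
$v'_j$.
\end{itemize}
This notion is definable in $\HH$ from $G$. Let $\row,\col$ be the tuples formed
from the $\gamma_i,u_i$ and the $F_j,v_j$. Then $(\row,\col)$ is bad and
$\col\in P$. Let
\[
Y=\set{\row'}{(\row',\col)\text{ is bad}},\qquad
Z=\set{\col'}{(\row',\col')\text{ is bad for all }\row'\in Y}.
\]
Both sets belong to $P$, and $\row\in Y$, $\col\in Z$. Since
$Y\subseteq\theta^{2n+1}$, it belongs to every large model. It follows that
$Z\in Q_{j_0}$. (This is where we use the difference in length between the two
blocks.)

By downward recursion on $i$, call an initial segment
$(\gamma'_0,\dots,u'_i,\gamma'_i)$ of a row tuple \emph{wide} in the following
cases: $i=n$ and it belongs to $Y$; or $i<n$ and for unboundedly many $u'<\theta$
there is $\gamma'$ such that appending $(u',\gamma')$ gives a wide segment. Define
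wide initial segments of column tuples in the same way, using $Z$ and unboundedly
many $v'<\kappa$.

\begin{claim}\label{claim:wide}
The segments $(\gamma_0,\dots,u_{i_0},\gamma_{i_0})$ and
$(F_0,\dots,v_{j_0},F_{j_0})$ are wide.
\end{claim}

\begin{proof}
Both $\row$ and $\col$ are wide, and we shorten them one step at a time.

Suppose that $i>i_0$ and that the segment of $\row$ ending with $\gamma_i$ is
wide. Consider the function which sends a segment
$(\gamma'_0,\dots,\gamma'_{i-1})$ that is not wide to the supremum of the $u'$
occurring in its wide one-step extensions, and sends the wide ones to $0$. It
belongs to $P$, so $\delta_{i-1}$ is closed under it. The entries of
$(\gamma_0,\dots,\gamma_{i-1})$ are below $\delta_{i-1}$ while
$u_i\ge\delta_{i-1}$, so this segment is wide.

Suppose that $j>j_0$ and that the segment of $\col$ ending with $F_j$ is wide. The
set of $v'$ occurring in wide one-step extensions of $(F_0,\dots,F_{j-1})$ belongs
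to $Q_{j-1}$, as $Z\in Q_{j_0}\subseteq Q_{j-1}$. It contains
$v_j\notin Q_{j-1}$. Hence it has more than $2^\theta$ elements, and is unbounded
in $\kappa$.
\end{proof}

\medskip
\emph{Step 3: a larger frame.}
Let $a$ be the number of $i>i_0$ with $\ell_i<r_{j_0}$, and let $b$ be the number
of $j>j_0$ with $\ell_{i_0}<r_j$. Thus the positions lying in the interval
$(\ell_{i_0},r_{j_0})$ are exactly
\begin{equation}\label{eq:moving}
\ell_{i_0+1},\dots,\ell_{i_0+a},\ r_{j_0+1},\dots,r_{j_0+b}.
\end{equation}
Apply Lemma \ref{lem:amalgamation} to these reals. After shifting indices by
$(i_0,j_0)$, the pairs considered there are exactly the $(i,j)\in O$ with
$i\ge i_0$ and $j\ge j_0$. To such a pair we attach the conjunction of the members
of $\Delta$ listed by $\sigma_{ij}$, with disjoint parameter variables. Let
$R\subseteq(\ell_{i_0},r_{j_0})$ be a finite set which is large enough for the
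lemma.

A \emph{row node} is a nonempty sequence of one of two forms:
\begin{itemize}
\item an increasing sequence from $R$ of length at most $a$;
\item an increasing sequence from $R$ of length $a$, followed by
$\ell_{i_0+a+1},\dots,\ell_i$ for some $i\le n$.
\end{itemize}
The \emph{level} of a row node $\xi$ is $i_0+|\xi|$, and its \emph{position} is its
last entry. We identify the old row $i_0$ with the empty sequence, and an old row
$i\le i_0$ has level $i$. Define \emph{column nodes} symmetrically, using
decreasing sequences, $b$, $j_0$ and the $r_j$. List the row nodes so that their
positions do not decrease, and the column nodes so that their positions do not
increase. In both lists a node comes after its proper initial segments.

Go through the list of row nodes. At $\xi$ choose $u_\xi,\gamma_\xi<\theta$ such
that:
\begin{itemize}
\item The segment $(\gamma_0,\dots,\gamma_{i_0})$, followed by the pairs chosen at
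the nonempty initial segments of $\xi$ including $\xi$, is wide.
\item $u_\xi$ is at least the last $\delta$ chosen so far, which at the start is
$\delta_{i_0}$.
\end{itemize}
This is possible by Claim \ref{claim:wide} and the definition of wide. Then choose
$\delta_\xi\in C_P$ above $u_\xi$ and $\gamma_\xi$.

Similarly, go through the list of column nodes. At $\zeta$ choose
$v_\zeta,F_\zeta$ which keep the segment along $\zeta$ wide, with $v_\zeta$ outside
the last large model chosen so far, which at the start is $Q_{j_0}$. Then choose a
large model $Q_\zeta$ having $v_\zeta$, $F_\zeta$ and that last model as elements.
The requirements at each step involve only parameters from $P$, so by elementarity
we can make these choices inside $P$.

We get a new frame with the same small model $P$. Its rows are $0,\dots,i_0$
followed by the row nodes, and its columns are $0,\dots,j_0$ followed by the column
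nodes. Write $N^+_{\xi\zeta}$ for its cells and $W^+$ for its set $W$.

Suppose that $\xi$ is a row of the new frame of level $i$, that $\zeta$ is a column
of level $j$, and that $(i,j)\in O$. Put
\[
(w_{\xi\zeta},s_{\xi\zeta})=F_\zeta(i,\gamma_\xi)\in N^+_{\xi\zeta}.
\]
The wide segments leading to $\xi$ and $\zeta$ extend to members of $Y$ and $Z$.
(If $i<i_0$ or $j<j_0$, use the segment from Claim \ref{claim:wide}.) These form a
bad pair in which $\gamma_{i_0}$ is unchanged. Hence $w_{\xi\zeta}$ has stage less
than $\beta$, and $d_\beta\circ s_{\xi\zeta}=\sigma_{ij}$.

For any row $\xi$ and column $\zeta$ of the new frame, let $S_{\xi\zeta}$ be the
union of all the $s_{\xi'\zeta'}$ which are defined and for which $\xi',\zeta'$
come no later than $\xi,\zeta$ respectively. So $S_{\xi\zeta}\in N^+_{\xi\zeta}$.
Let $w^+$ be the union of the following words, where $(\xi,\zeta)$ ranges over the
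open pairs of the new frame:
\begin{itemize}
\item $w_{\xi\zeta}$, whenever it is defined;
\item $\rho(\beta,S_{\xi\zeta})$, whenever $\xi$ and $\zeta$ have levels at least
$i_0$ and $j_0$.
\end{itemize}
In the second case $\beta\in N_{i_0j_0}\subseteq N^+_{\xi\zeta}$, so this word too
belongs to $N^+_{\xi\zeta}$. Thus every letter of $w^+$ is in an open cell of the
new frame, and $w^+$ has stage less than $\beta$. By the induction hypothesis,
\begin{equation}\label{eq:positive}
X(w^+)\cap W^+\notin J.
\end{equation}

\medskip
\emph{Step 4: finding a copy which is satisfiable.}
Let $t\in X(w^+)\cap W^+$. For $\xi,\zeta$ as in Lemma \ref{lem:amalgamation}, let
\[
\Phi_{\xi\zeta}=\bigwedge_{k\in s_{\xi\zeta}}\varphi_k(x,a_k(t)).
\]
As $d_\beta\circ s_{\xi\zeta}=\sigma_{ij}$, these are instances of the conjunctions
for which $R$ was chosen.

We check the assumption of that lemma. Let $R'$ be an initial segment of $R$. Let
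$\xi^*$ be the last row with position in $R'$, or $i_0$ if there is none. Let
$\zeta^*$ be the last column with position in $R\setminus R'$, or $j_0$ if there is
none. Then $(\xi^*,\zeta^*)$ is open, so $t\in A^\beta_{S_{\xi^*\zeta^*}}$ by
\eqref{eq:rho}. The set $S_{\xi^*\zeta^*}$ contains $s_{\xi\zeta}$ whenever $\xi$
is from $R'$ and $\zeta$ is from $R\setminus R'$. So the corresponding formulas are
jointly satisfiable in $M$.

The lemma gives sequences from $R$ of lengths $a$ and $b$ which together have the
order type of \eqref{eq:moving}. Extend them by the remaining old positions to a
row $\xi$ of level $n$ and a column $\zeta$ of level $m$. For $i\le n$ let $\xi_i$
be the row $i$ if $i\le i_0$, and the initial segment of $\xi$ of level $i$
otherwise. Define $\zeta_j$ in the same way.

The positions of the $\xi_i$ and $\zeta_j$ come from the old ones by moving the
points \eqref{eq:moving} inside $(\ell_{i_0},r_{j_0})$ without changing their
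order. So $(\xi_i,\zeta_j)$ is open in the new frame if and only if $(i,j)\in O$.
It follows that:
\begin{itemize}
\item $t\in X(w_{\xi_i\zeta_j})$ for $(i,j)\in O$, since $t\in X(w^+)$.
\item $t\notin E_{u_{\xi_i},v_{\zeta_j}}$ for $(i,j)\notin O$, since $t\in W^+$.
\item $t\in A^\beta_{s'}$ for $s'=\bigcup_Os_{\xi_i\zeta_j}$. This is the
conclusion of Lemma \ref{lem:amalgamation}, because $s_{\xi_i\zeta_j}$ is empty
when $i<i_0$ or $j<j_0$.
\end{itemize}
The row tuple chosen along $\xi$ is in $Y$ and the column tuple chosen along
$\zeta$ is in $Z$, so they form a bad pair. We have just shown that $t$ belongs to
the set \eqref{eq:bad} for this pair, which is in $J$.

There are only finitely many possibilities for $(\xi,\zeta)$. Hence
$X(w^+)\cap W^+$ is covered by finitely many members of $J$, contradicting
\eqref{eq:positive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
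Every word belongs to the only cell of some frame with $n=m=0$. So
$\emptyset\notin D$ by the Main Lemma, and $D$ is a filter. It is regular, since
$t\in X_{0,k}$ implies that $k$ belongs to the finite set $g_{\alpha_0}(t)$.

Suppose that $(T,\Delta)$ does not have $\SOP_3$ and that $|\Delta|<\theta$. Let
$M$, $\varphi_k$ and $a_k$ be such that all the sets \eqref{eq:As} are in $D$.
Numbering $\Delta$ by an ordinal below $\theta$, we get a task. Since
$\cof(2^\lambda)>\lambda$, all its sets belong to a single $D_{\beta'}$. So it is
chosen at some stage $\beta$. Let $c(t)$ satisfy $\varphi_k(x,a_k(t))$ for all
$k\in g_{\alpha_\beta}(t)$ if this is possible, and let $c(t)$ be arbitrary
otherwise. Then $M\models\varphi_k(c(t),a_k(t))$ for all $t\in X_{\beta,k}$. Hence
$D$ saturates $(T,\Delta)$.

Finally, suppose that $D$ is good. Identify $\theta$ and $\kappa$ with disjoint
subsets of $\lambda$, and let $f(s)$ be the intersection of the sets $E_{u,v}$ with
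$u,v\in s$. Goodness gives words $w_u$ for $u<\theta$ and $w'_v$ for $v<\kappa$
such that
\[
X(w_u)\cap X(w'_v)\subseteq E_{u,v}\quad\text{for all }u,v.
\]
Let $Q_0$ be a large model containing $\sequence{w_u}{u<\theta}$. Let
$v_1\in\kappa\setminus Q_0$, and let $Q_1$ be a large model with
$Q_0,v_1,w'_{v_1}\in Q_1$. Let $P$ be a small model having all these objects as
elements. Choose $\delta_0<\delta_1$ in $C_P$ and let $u_1=\delta_0$. With
$\ell_1=1$ and $r_1=0$ we get a frame in which $(1,1)$ is the only pair that is not
open. We have $w_{u_1}\in N_{10}$ and $w'_{v_1}\in N_{01}$. By the Main Lemma,
$\big(X(w_{u_1})\cap X(w'_{v_1})\big)\setminus E_{u_1,v_1}$ is not in $J$. But this
set is empty, a contradiction.
\end{proof}

\end{document}
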